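\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LN}{LN}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{The Balanced Beam Splitter Conjecture for Negativity\\ and R\'enyi Entanglement Below Order One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let one mode of light be mixed with vacuum on a beam splitter of transmissivity $T$. Asb\'oth, Calsamiglia and Ritsch defined the entanglement potential through the logarithmic negativity of the output, and conjectured that $T=1/2$ is optimal for every input. We show that this is true for pure inputs and false for mixed inputs. For every input and every $0<q<1$, the R\'enyi entropy of order $q$ of the transmitted mode is concave in $T$. Hence the balanced beam splitter maximizes the R\'enyi entanglement of every pure input at these orders, as conjectured by Lupu-Gladstein, Hertz, Heshami and Goldberg. The case $q=1/2$ is the logarithmic negativity. In contrast, every $T\in(0,1)$ other than $1/2$ beats the balanced beam splitter on a mixed state of rank four, and by an arbitrarily large factor on states of higher rank. Concavity follows from an exact sum-of-squares formula for the second derivative of the bosonic entropy function. The counterexamples are perturbed mixtures of coherent states placed at the crossings of two families of lines.
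\end{abstract}

\section{Introduction}

A beam splitter turns nonclassical light into entanglement. The entanglement potential of Asb\'oth, Calsamiglia and Ritsch \cite{ACR05} uses this effect to measure nonclassicality. They reduced the search over passive optical circuits to a single beam splitter with vacuum in its second port, which leaves only the transmissivity to be chosen.

Let $\ket0,\ket1,\ldots$ be the Fock basis. For $0\le T\le1$, the beam splitter acts as the isometry
\[
V_T\ket n=\sum_{j+k=n}\sqrt{\tbinom nj T^j(1-T)^k}\;\ket{j,k}.
\]
For an input state $\rho$, the transmitted state and the logarithmic negativity of the output are
\[
\cE_T(\rho)=\Tr_2\big(V_T\rho V_T^*\big),
\qquad
\LN_T(\rho)=\log\big\|(V_T\rho V_T^*)^\Gamma\big\|_1,
\]
where $\Gamma$ is the transpose on the second mode. The map $\cE_T$ is the pure-loss channel. Write $H_q(\sigma)=(1-q)^{-1}\log\Tr\sigma^q$ for the R\'enyi entropy. If $\rho$ is pure, then $H_q(\cE_T(\rho))$ is the R\'enyi entanglement of the output, and by \cite{VW02}
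\begin{equation}\label{eq:half}
\LN_T(\rho)=H_{1/2}(\cE_T(\rho)).
\end{equation}

On the evidence of examples, Asb\'oth, Calsamiglia and Ritsch proposed that the optimal transmissivity is $1/2$ whatever the input. They accordingly defined the entanglement potential of a pure or mixed state to be $\LN_{1/2}(\rho)$.

We settle the conjecture for this measure. It holds for all pure states, as a consequence of a concavity theorem valid at every order $0<q<1$. It fails for mixed states, and no multiplicative constant repairs it.

\subsection{Prior work}

For Gaussian inputs, the optimality of $T=1/2$ for the logarithmic negativity follows from work of Wolf, Eisert and Plenio \cite{WEP03}. For a Fock input, the spectrum of $\cE_T(\rho)$ is binomial. Concavity in $T$ then belongs to the Shepp--Olkin problem on Bernoulli sums \cite{SO81}, solved by Hillion and Johnson for Shannon entropy \cite{HJ17} and by Wang for $0<q<1$ \cite{Wan26}. We use a technique from the last paper: a nonlinear correction with total sum zero is added to the second derivative, after which each local term is a positive two-by-two form. The use of telescoping corrections for generalized entropies was proposed in Remark 4.5 of \cite{HJ17}.

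The closest work is that of Lupu-Gladstein, Hertz, Heshami and Goldberg \cite{LHHG24}; see also \cite{HLHG25}. They proved that $T=1/2$ is optimal for every pure input when entanglement is measured by the von Neumann entropy, the purity or the $G$-concurrence, and they extended this to convex roofs. They observed that optimality fails at large R\'enyi orders, and conjectured it for $0\le q\le2$. They left $q\in(0,1)\cup(1,2)$ open and singled out $q=1/2$ because of \eqref{eq:half}. The logarithmic negativity of a mixed state is not a convex roof, so a pure-state theorem does not decide that case.

Miranowicz, Bartkiewicz, Lambert, Chen and Nori \cite{MBL15} showed that unbalanced splitting can raise one entanglement measure at a prescribed value of another. That comparison is between different inputs, whereas we keep the input fixed. Our counterexamples use the description of the partial transpose by moments, as in Shchukin and Vogel \cite{SV05}. They also use a line arrangement of the kind by which Wilmshurst obtained harmonic polynomials with $n^2$ zeros \cite{Wil98}.

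\subsection{Our results}

No energy bound is assumed, so entropies may be infinite. For such functions, concavity is understood in $[0,\infty]$.

\begin{theorem}\label{thm:main}
The following statements hold for one input mode.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every state $\rho$ and every $0<q<1$, the functions
\[
T\longmapsto\Tr\cE_T(\rho)^q
\qquad\text{and}\qquad
T\longmapsto H_q(\cE_T(\rho))
\]
are concave on $[0,1]$.
\item If $\rho$ is pure, both functions are maximal at $T=1/2$. They are strictly concave if they are finite at $T=1/2$ and $\rho$ is not a coherent state. In particular,
\[
\LN_T(\rho)\le\LN_{1/2}(\rho)\qquad\text{for all pure $\rho$ and all $T$.}
\]
\item For every $0<T<1$, every integer $n\ge2$ and every $\eta>0$, there is a state $\rho$ of rank $n^2$ with $0<\LN_{1/2}(\rho)<\infty$ and
\[
\frac{\LN_T(\rho)}{\LN_{1/2}(\rho)}\ge 2^{n-1}\big(T^n+(1-T)^n\big)-\eta .
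\]
\end{enumerate}
\end{theorem}

For $n=2$ the main term in (iii) is $1+(2T-1)^2$. For $T\ne1/2$ it tends to infinity with $n$. On the other hand, (ii) shows that $T=1/2$ is the only optimal choice for a single photon.

\begin{corollary}
For the logarithmic negativity, the conjecture of \cite{ACR05} is true for pure states and false in general. No transmissivity is optimal for all inputs, and
\[
\sup_{\rho:\ 0<\LN_{1/2}(\rho)<\infty}\ \frac{\LN_T(\rho)}{\LN_{1/2}(\rho)}=\infty
\qquad\text{for every }T\in(0,1)\setminus\{1/2\}.
\]
\end{corollary}

\subsection{Technique overview}

For the positive result we work with the bosonic entropy function
\[
g(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda .
\]
Every power $\lambda^q$ with $0<q<1$ is a positive mixture of the rescaled functions $g(s\lambda)$. It is therefore enough to prove that $\Tr g$ is concave along the loss channel, without normalizing the input.

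The second derivative in $T$ is a quartic form in one matrix $C$, which represents the input with a photon removed. We prove that this form has a sign for every matrix $C$. One part of it is a sum of squares, because a kernel built from $z\coth z$ is positive semidefinite. To the remainder we add a correction that sums to zero by cyclicity of the trace. The correction depends on a resolvent parameter $t$. Pairing $t$ with a reciprocal parameter then turns each local term into a single square with respect to a positive two-by-two matrix.

The counterexamples start from a mixture of coherent states, whose partially transposed output is positive semidefinite. We subtract a small multiple of a vector state close to $\ket n$. To first order, the negativity is determined by the kernel of the unperturbed operator, and this kernel is described by the polynomials vanishing at the coherent amplitudes. We choose the amplitudes so that only $\ket{n,0}$ and $\ket{0,n}$ contribute. Their total weight $T^n+(1-T)^n$ is smallest at $T=1/2$.

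\section{Preliminaries}

Let $\psi_0,\psi_1,\ldots$ be Hilbert--Schmidt operators on $\ell^2$ with $\sum_n\|\psi_n\|_2^2<\infty$. Define the block operator
\begin{equation}\label{eq:M}
M(T)_{jk}=\sqrt{\tbinom{j+k}{j}T^j(1-T)^k}\;\psi_{j+k},\qquad j,k\ge0 .
\end{equation}
This covers every input state. Indeed, write $\rho=\sum_\mu\kb{\varphi_\mu}{\varphi_\mu}$, and let $\psi_n$ have first row $(\langle n|\varphi_\mu\rangle)_\mu$ and all other rows zero. Then $M(T)M(T)^*=\cE_T(\rho)\oplus0$. For a pure state the $\psi_n$ can be taken scalar, and $M(1-T)$ is the transpose of $M(T)$. Hence
\begin{equation}\label{eq:sym}
\Tr\cE_T(\rho)^q=\Tr\cE_{1-T}(\rho)^q\qquad\text{for pure }\rho .
\end{equation}

Call the sequence \emph{regular} if the $\psi_n$ are $d\times d$ matrices, $\psi_n=0$ for $n>N$, and $\psi_N$ is invertible. In this case we restrict \eqref{eq:M} to $0\le j,k\le N$. For $0<T<1$ the resulting matrix is block anti-triangular and invertible.

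We write $f[a,b]=(f(a)-f(b))/(a-b)$, with $f[a,a]=f'(a)$. For the logarithm we use the abbreviation
\[
\ell(a,b)=\log[a,b]=\int_0^\infty\frac{dt}{(t+a)(t+b)} .
\]

\begin{proposition}\label{prop:second}
Let $(\psi_n)$ be regular, let $0<T<1$, and let $\Lambda=\diag(\lambda_i)$ list the eigenvalues of $M(T)M(T)^*$. There is a square matrix $C$ such that, with
\[
E=C^*C,\qquad F=CC^*,\qquad D=C\Lambda^{-1/2}C,
\]
every real-analytic function $f$ on $(0,\infty)$ satisfies
\begin{align}
\frac{d^2}{dT^2}\Tr f(MM^*)
={}&\sum_{i,j}f'[\lambda_i,\lambda_j]\big(|E_{ij}|^2+|F_{ij}|^2\big)
+\sum_{k,l}\big(f'(\lambda_k)+f'(\lambda_l)\big)|D_{kl}|^2\notag\\
&-2\sum_{i,j}\frac{f'(\lambda_i)+\lambda_jf'[\lambda_i,\lambda_j]}{\sqrt{\lambda_i\lambda_j}}\,E_{ij}\overline{F_{ij}} .
\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Let $a$ be the annihilation operator on the block index $\{0,\ldots,N\}$. Put $M=M(T)$, $A=a/\sqrt T$ and $B=a^*/\sqrt{1-T}$. Both $AM$ and $MB$ have $(j,k)$ block
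\[
\sqrt{j+k+1}\,\sqrt{\tbinom{j+k}{j}T^j(1-T)^k}\;\psi_{j+k+1}.
\]
Call this common matrix $C$. Then $A=CM^{-1}$ and $B=M^{-1}C$, so $A^2M=MB^2=CM^{-1}C$.

By \eqref{eq:M},
\[
M(T+h)=\Big(1+\frac hT\Big)^{a^*a/2}M\Big(1-\frac h{1-T}\Big)^{a^*a/2}.
\]
Use $a^*a(a^*a-1)=a^{*2}a^2$ to expand the powers. It follows that $M(T+h)M(T+h)^*$ is similar to
\[
\Big(1+hA^*A+\tfrac{h^2}2A^{*2}A^2\Big)\,M\,\Big(1-hBB^*+\tfrac{h^2}2B^2B^{*2}\Big)M^*+O(h^3).
\]
Choose orthonormal bases in the domain and range of $M$ so that $M=\Lambda^{1/2}$, and express $C$ in these bases. The last display becomes $\Lambda+hX_1+\frac{h^2}2X_2+O(h^3)$, where
\[
X_1=\Lambda^{-1/2}E\Lambda^{1/2}-F,
\qquad
X_2=\Lambda^{-1/2}D^*D\Lambda^{1/2}-2\Lambda^{-1/2}E\Lambda^{-1/2}F+DD^* .
\]
By the holomorphic functional calculus, the second derivative of the trace is
\[
\Tr f'(\Lambda)X_2+\sum_{i,j}f'[\lambda_i,\lambda_j](X_1)_{ij}(X_1)_{ji}.
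\]
Substituting $(X_1)_{ij}=\sqrt{\lambda_j/\lambda_i}\,E_{ij}-F_{ij}$ gives \eqref{eq:second}.
\end{proof}

The following known formula is needed only for strict concavity. Here $a_1,a_2$ are the annihilation operators of two copies of the input mode.

\begin{proposition}[Lupu-Gladstein, Hertz, Heshami and Goldberg \cite{LHHG24}]\label{prop:purity}
Let $\rho=\kb\psi\psi$, and let $(p_m)_{m\ge0}$ be the distribution of $\frac12(a_1-a_2)^*(a_1-a_2)$ in the state $\psi\otimes\psi$. Then
\[
\Tr\cE_T(\rho)^2=\sum_{m\ge0}p_m(1-2T)^m .
\]
\end{proposition}

\section{Proof of the main theorem}

\subsection{Mixed states violate the conjecture}

Fix $n\ge2$. In this subsection, a polynomial is a complex polynomial in $\alpha$ and $\bar\alpha$, and its degree is the total degree.

\begin{lemma}\label{lem:points}
There is a set $Z\subset\mathbb C$ of $n^2$ points with the following property. The polynomials of degree at most $n$ that vanish on $Z$ are spanned by two polynomials with leading forms $\re\alpha^n$ and $\operatorname{Im}\alpha^n$.
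\end{lemma}

\begin{proof}
Each of $\re\alpha^n$ and $\operatorname{Im}\alpha^n$ is a product of $n$ real linear forms, and these $2n$ forms are pairwise nonproportional. Add real constants to the forms so that no three of the resulting lines meet. This gives polynomials $L=l_1\cdots l_n$ and $L'=l_1'\cdots l_n'$ whose common zero set $Z$ has $n^2$ points.

Suppose that $w$ has degree at most $n$ and vanishes on $Z$. On the line $l_1=0$ it vanishes at the $n$ zeros of $L'$, so it agrees there with a multiple $c'L'$. Thus $w-c'L'=l_1w_1$ with $\deg w_1\le n-1$. The polynomial $w_1$ has $n$ zeros on each of the lines $l_2=0,\ldots,l_n=0$. It is therefore a constant multiple of $l_2\cdots l_n$, and $w=cL+c'L'$.
\end{proof}

Let $e(\alpha)=\sum_k\alpha^k\ket k/\sqrt{k!}$ be the unnormalized coherent vector. Choose distinct points $\zeta_0,\ldots,\zeta_n\in Z$, and for $\delta>0$ set
\[
\sigma_\delta=\sum_{\zeta\in Z}\kb{e(\delta\zeta)}{e(\delta\zeta)},
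\qquad
\varphi_\delta=\frac{\sqrt{n!}}{\delta^n}\sum_{i=0}^n\frac{e(\delta\zeta_i)}{\prod_{j\ne i}(\zeta_i-\zeta_j)} .
\]
The vector $\varphi_\delta$ is $\sqrt{n!}$ times an $n$th divided difference of the entire function $e$. Hence $\varphi_\delta\to\ket n$ as $\delta\downarrow0$. Distinct coherent vectors are linearly independent, and $\varphi_\delta$ lies in the range of $\sigma_\delta$. So for fixed $\delta$ and small $\varepsilon>0$,
\[
\rho_{\delta,\varepsilon}=\frac{\sigma_\delta-\varepsilon\kb{\varphi_\delta}{\varphi_\delta}}{\Tr\sigma_\delta-\varepsilon\|\varphi_\delta\|^2}
\]
is a state of rank $n^2$. It does not depend on $T$.

Fix $0<T<1$. Since $V_Te(\alpha)=e(\sqrt T\alpha)\otimes e(\sqrt{1-T}\alpha)$, we have
\[
X_\delta:=(V_T\sigma_\delta V_T^*)^\Gamma=\sum_{\zeta\in Z}\kb{e_T(\delta\zeta)}{e_T(\delta\zeta)}\ge0,
\qquad
e_T(\alpha)=e(\sqrt T\alpha)\otimes e(\sqrt{1-T}\,\bar\alpha).
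\]
Let $Q_\delta$ be the projection onto $\ker X_\delta$, and put $R_\delta=(V_T\kb{\varphi_\delta}{\varphi_\delta}V_T^*)^\Gamma$. The vector $V_T\varphi_\delta$ has Schmidt rank at most $n+1$, so $R_\delta$ has rank at most $(n+1)^2$.

Both $X_\delta$ and $R_\delta$ live on a finite-dimensional subspace. On it, the eigenvalues of $X_\delta-\varepsilon R_\delta$ that tend to zero are $-\varepsilon\mu+o(\varepsilon)$, where $\mu$ runs over the eigenvalues of the compression of $R_\delta$ to the kernel of $X_\delta$. A Hermitian operator $X$ of trace one has $\|X\|_1=1+2\Tr X_-$. Therefore
\begin{equation}\label{eq:firstorder}
\LN_T(\rho_{\delta,\varepsilon})=\frac{2\varepsilon}{\Tr\sigma_\delta}\,\Tr(Q_\delta R_\delta Q_\delta)_+\;+\;o(\varepsilon)
\qquad(\varepsilon\downarrow0).
\end{equation}

\begin{lemma}\label{lem:limit}
As $\delta\downarrow0$, we have $\Tr(Q_\delta R_\delta Q_\delta)_+\to T^n+(1-T)^n$.
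\end{lemma}

\begin{proof}
Give $\ket{j,k}$ the degree $j+k$. Let $S$ be the span of the vectors $e_T(\zeta)$, $\zeta\in Z$, and let $S_m\subset S$ consist of the vectors with no component of degree less than $m$. The range of $X_\delta$ is obtained from $S$ by multiplying each component of degree $m$ by $\delta^m$.

Choose a basis of $S$ adapted to the flag $S_0\supset S_1\supset\cdots$. The lowest-degree components of its vectors are linearly independent. After rescaling, the corresponding basis of the range of $X_\delta$ converges to these components. Hence $Q_\delta$ converges in norm to a projection $Q_0$ that preserves degree. In degree $m$, the range of $Q_0$ consists of the vectors $h$ orthogonal to $S_m$.

Such orthogonality means that, on $S$, the functional $\langle h,\cdot\rangle$ is a combination of coordinates of degree less than $m$. The $(j,k)$ coordinate of $e_T(\alpha)$ is a positive multiple of $\alpha^j\bar\alpha^k$. So the condition says that the homogeneous polynomial $\langle h,e_T(\alpha)\rangle$ agrees on $Z$ with a polynomial of degree less than $m$. By Lemma \ref{lem:points}, $Q_0$ vanishes in degrees below $n$. In degree $n$ it is the projection onto the span of $\ket{n,0}$ and $\ket{0,n}$.

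The partial transpose preserves the Hilbert--Schmidt norm, and the ranks of the $R_\delta$ are bounded. Hence $R_\delta$ converges in trace norm to
\[
R_0=(V_T\kb nnV_T^*)^\Gamma=\sum_{j,k=0}^n\sqrt{b_jb_k}\;\kb{j,n-k}{k,n-j},
\qquad b_j=\tbinom njT^j(1-T)^{n-j}.
\]
If $j\ne k$, one of the two vectors in the $(j,k)$ term has degree less than $n$. It follows that
\[
Q_0R_0Q_0=T^n\kb{n,0}{n,0}+(1-T)^n\kb{0,n}{0,n}.
\]
The map $X\mapsto\Tr X_+$ is continuous in trace norm, which proves the lemma.
\end{proof}

Apply \eqref{eq:firstorder} and Lemma \ref{lem:limit} at $T$ and at $1/2$. For small $\delta$, and then small $\varepsilon$, we get $\LN_{1/2}(\rho_{\delta,\varepsilon})>0$. Moreover
\[
\lim_{\delta\downarrow0}\ \lim_{\varepsilon\downarrow0}\
\frac{\LN_T(\rho_{\delta,\varepsilon})}{\LN_{1/2}(\rho_{\delta,\varepsilon})}
=\frac{T^n+(1-T)^n}{2^{1-n}} .
\]
This is Theorem \ref{thm:main}(iii).

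\subsection{A sum of squares for the bosonic entropy}

Parts (i) and (ii) will follow from the next statement.

\begin{theorem}\label{thm:g}
For every square-summable sequence $(\psi_n)$, the function $T\mapsto\Tr g\big(M(T)M(T)^*\big)$ is concave on $[0,1]$.
\end{theorem}

We prove it here for regular sequences. The approximation argument for the general case is in Appendix \ref{app:approx}.

In the notation of Proposition \ref{prop:second}, put
\[
x_i=\lambda_i^{-1},\qquad y_i=1+x_i,\qquad \gamma_{ij}=\sqrt{x_ix_j},\qquad \ell_{ij}=\ell(y_i,y_j).
\]
Since $g'(\lambda_i)=\log y_i$, we have $g'[\lambda_i,\lambda_j]=-\gamma_{ij}^2\ell_{ij}$ and
\[
2\big(g'(\lambda_i)+\lambda_jg'[\lambda_i,\lambda_j]\big)
=2\log y_i-2x_i\ell_{ij}
=\log(y_iy_j)-(x_i+x_j)\ell_{ij}.
\]
Split the entries of $E$ and $F$ according to their middle index:
\[
E^k_{ij}=\overline{C_{ki}}C_{kj},\qquad F^l_{ij}=C_{il}\overline{C_{jl}} .
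\]
Then $E_{ij}=\sum_kE^k_{ij}$, $F_{ij}=\sum_lF^l_{ij}$ and $|D_{kl}|^2=\sum_{i,j}\gamma_{ij}E^k_{ij}\overline{F^l_{ij}}$. Formula \eqref{eq:second} now says that the second derivative of $\Tr g(MM^*)$ equals $-\cQ$, where
\begin{equation}\label{eq:Q}
\cQ=\sum_{i,j}\gamma_{ij}^2\ell_{ij}\big(|E_{ij}|^2+|F_{ij}|^2\big)
+\sum_{i,j,k,l}\gamma_{ij}\Big(\log\frac{y_iy_j}{y_ky_l}-(x_i+x_j)\ell_{ij}\Big)E^k_{ij}\overline{F^l_{ij}} .
\end{equation}
We first isolate a nonnegative part of the second sum.

\begin{lemma}\label{lem:kernel}
For each $\omega>0$, the kernel
\[
Y_\omega(a,b)=(\omega+ab)\,\ell(\omega,ab)-(a+b)\,\ell(a,b)
\]
is positive semidefinite on $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $a=\sqrt\omega\,e^{2u}$ and $b=\sqrt\omega\,e^{2v}$. Then
\[
Y_\omega(a,b)=2(u+v)\coth(u+v)-2(u-v)\coth(u-v).
\]
The partial fraction expansion of $\coth$ gives
\[
z\coth z=1+\sum_{m\ge1}\frac{2z^2}{z^2+\pi^2m^2}
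=1+\int_0^\infty(1-\cos z\xi)\,\nu(\xi)\,d\xi,
\qquad \nu(\xi)=2\pi\sum_{m\ge1}me^{-\pi m\xi}.
\]
Hence $Y_\omega(a,b)=4\int_0^\infty\sin(u\xi)\sin(v\xi)\,\nu(\xi)\,d\xi$, which is a Gram kernel.
\end{proof}

\begin{lemma}\label{lem:matrix}
For arbitrary numbers $x_i>0$ and an arbitrary square matrix $C$, we have $\cQ\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: removing the kernel.}
The definition of $Y$ gives
\[
\log\frac{y_iy_j}{y_ky_l}-(x_i+x_j)\ell_{ij}
=Y_{y_ky_l}(y_i,y_j)-2y_ky_l\,\ell(y_ky_l,y_iy_j)+2\ell_{ij}.
\]
For fixed $k,l$, put $z_i=\sqrt{x_i}\,C_{ki}C_{il}$. Then $\gamma_{ij}E^k_{ij}\overline{F^l_{ij}}=\overline{z_i}z_j$. By Lemma \ref{lem:kernel}, the total contribution of $Y$ to \eqref{eq:Q} is nonnegative.

To rewrite the other terms, define for $t>0$ the matrices
\[
E(t)_{ij}=\sum_k\frac{y_k}{t+y_k}E^k_{ij},
\qquad
F(t)_{ij}=\sum_l\frac{y_l}{t+y_l}F^l_{ij}.
\]
For a fixed pair $(i,j)$, set
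\[
t^*=\frac{y_iy_j}{t},
\qquad
\Delta_{ij}(t)=\frac{(t+y_i)(t+y_j)}t=t+t^*+y_i+y_j .
\]
The involution $t\mapsto t^*$ preserves both $\Delta_{ij}$ and the measure $dt/t$. The integral formula for $\ell$ gives
\[
\ell_{ij}=\int_0^\infty\frac1{\Delta_{ij}}\frac{dt}t,
\qquad
y_ky_l\,\ell(y_ky_l,y_iy_j)=\int_0^\infty\frac{y_k}{t^*+y_k}\,\frac{y_l}{t+y_l}\,\frac{dt}t .
\]
Since $\cQ$ is real, we obtain
\begin{equation}\label{eq:step1}
\cQ\ge\sum_{i,j}\gamma_{ij}^2\ell_{ij}\big(|E_{ij}|^2+|F_{ij}|^2\big)
-2\sum_{i,j}\gamma_{ij}\re\int_0^\infty\bigg(E(t^*)_{ij}\overline{F(t)_{ij}}-\frac{E_{ij}\overline{F_{ij}}}{\Delta_{ij}}\bigg)\frac{dt}t .
\end{equation}

\emph{Step 2: a correction with sum zero.}
Let $W_t=\diag(w_i(t))$, where $w_i(t)=x_i/(t+y_i)$. Then $\gamma_{ij}^2\ell_{ij}=\int_0^\infty w_iw_j\,dt$. Cyclicity of the trace gives
\begin{equation}\label{eq:cyclic}
\sum_{i,j}w_iw_j|E_{ij}|^2=\|CW_tC^*\|_2^2,
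\qquad
\sum_{i,j}w_iw_j|F_{ij}|^2=\|C^*W_tC\|_2^2 .
\end{equation}
For each $t$, we apply \eqref{eq:cyclic} to the fraction $t/(1+t)$ of the integrand and leave the fraction $1/(1+t)$ in place. The identity
\[
\frac y{t+y}-\frac1{1+t}=\frac t{1+t}\cdot\frac{y-1}{t+y}
\]
shows that
\[
F(t)-\frac F{1+t}=\frac t{1+t}\,CW_tC^*,
\qquad
E(t)-\frac E{1+t}=\frac t{1+t}\,C^*W_tC .
\]
Also $w_iw_j=\gamma_{ij}^2/(t\Delta_{ij})$. Hence the first sum in \eqref{eq:step1} equals
\begin{equation}\label{eq:step2}
\sum_{i,j}\ \sum_{X\in\{E,F\}}\int_0^\infty\bigg((1+t)\Big|X(t)_{ij}-\frac{X_{ij}}{1+t}\Big|^2
+\frac{\gamma_{ij}^2\,|X_{ij}|^2}{(1+t)\Delta_{ij}}\bigg)\frac{dt}t .
\end{equation}
All integrals here and in \eqref{eq:step1} converge absolutely.

\emph{Step 3: the local two-by-two form.}
Fix $(i,j)$, and substitute $t\mapsto t^*$ in the term $X=E$ of \eqref{eq:step2}. Abbreviate
\[
\gamma=\gamma_{ij},\quad\Delta=\Delta_{ij}(t),\quad
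u=F(t)_{ij},\quad v=E(t^*)_{ij},\quad u_0=F_{ij},\quad v_0=E_{ij}.
\]
The $(i,j)$ contribution to the right side of \eqref{eq:step1} is then $\int_0^\infty I\,dt/t$, where
\begin{align*}
I={}&(1+t)\Big|u-\frac{u_0}{1+t}\Big|^2+\frac{\gamma^2|u_0|^2}{(1+t)\Delta}
+(1+t^*)\Big|v-\frac{v_0}{1+t^*}\Big|^2+\frac{\gamma^2|v_0|^2}{(1+t^*)\Delta}\\
&-2\gamma\re(v\bar u)+\frac{2\gamma}\Delta\re(v_0\bar u_0).
\end{align*}
Consider the matrix
\[
G=\begin{pmatrix}1+t&-\gamma\\-\gamma&1+t^*\end{pmatrix}.
\]
Since $tt^*=y_iy_j$ and $\gamma^2=(y_i-1)(y_j-1)$, its determinant is
\[
(1+t)(1+t^*)-\gamma^2=t+t^*+y_i+y_j=\Delta>0 .
\]
Thus $G$ is positive definite. The same identity shows that the coefficients of $|u_0|^2$ and $|v_0|^2$ in $I$ are $(1+t^*)/\Delta$ and $(1+t)/\Delta$. These are the diagonal entries of $G^{-1}$, whose off-diagonal entry is $\gamma/\Delta$. With the column vectors $\mathbf z=(u,v)$ and $\mathbf z_0=(u_0,v_0)$, we conclude that
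\[
I=\mathbf z^*G\mathbf z-2\re(\mathbf z^*\mathbf z_0)+\mathbf z_0^*G^{-1}\mathbf z_0
=\big\|G^{1/2}\mathbf z-G^{-1/2}\mathbf z_0\big\|^2\ge0 .
\qedhere
\]
\end{proof}

For a regular sequence, Lemma \ref{lem:matrix} gives concavity on $(0,1)$, and continuity extends it to $[0,1]$. Together with Appendix \ref{app:approx}, this proves Theorem \ref{thm:g}.

\subsection{All orders below one}

Fix $0<q<1$. The function $g$ is nonnegative. It has order $\lambda\log(1/\lambda)$ near zero and order $\log\lambda$ near infinity. Hence $c_q=\int_0^\infty g(s)s^{-q-1}\,ds$ is finite and positive, and a change of variables gives
\[
c_q\lambda^q=\int_0^\infty g(s\lambda)\,s^{-q-1}\,ds .
\]
By Tonelli's theorem,
\begin{equation}\label{eq:mixture}
c_q\Tr\cE_T(\rho)^q=\int_0^\infty\Tr g\big(s\,\cE_T(\rho)\big)\,s^{-q-1}\,ds .
\end{equation}
Theorem \ref{thm:g}, applied to $(\sqrt s\,\psi_n)$, shows that the integrand is concave in $T$ for each $s$. So the left side is concave. Composing with the increasing concave function $(1-q)^{-1}\log$ proves Theorem \ref{thm:main}(i).

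For pure $\rho$, concavity and the symmetry \eqref{eq:sym} put the maximum at $T=1/2$. Taking $q=1/2$ and using \eqref{eq:half} gives the assertion about $\LN_T$. Strict concavity is proved in Appendix \ref{app:strict}, which completes (ii). \qed

\section{Discussion}

The quantity $\LN_{1/2}$ is the largest logarithmic negativity that a beam splitter can extract from a pure state, but it need not be for a mixed state. The failure is specific to the way negativity is extended to mixtures. Pure-state decompositions of the output correspond under $V_T$ to those of the input, and an infimum of concave functions is concave. So, by the argument of \cite{LHHG24}, Theorem \ref{thm:main} also shows that the convex roof of each $H_q$, $0<q<1$, is maximal at $T=1/2$ for every input.

The counterexamples are close to classical states, and their negativity is small. We do not know how large the difference $\LN_T-\LN_{1/2}$ can be. We also do not decide the conjecture for the relative entropy of entanglement of mixed states, the second measure considered in \cite{ACR05}.

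The orders $1<q<2$ in the conjecture of \cite{LHHG24} remain open. An inequality valid for all matrices $C$ cannot cover that whole range. Take $f(\lambda)=\lambda^2$ and $\Lambda=\diag(\varepsilon,1,1,\varepsilon)$, and let $C$ be the weighted shift with squared weights $3/4,1,3/4$. As $\varepsilon\downarrow0$, the right side of \eqref{eq:second} tends to $-1/2$, although the purity of a lossy pure state is convex in $T$. A proof near order two will have to use more of the structure of a single mode.

\appendix

\section{General inputs}\label{app:approx}

We remove the regularity assumption from Theorem \ref{thm:g}. Write $\Phi(T)=\Tr g(M(T)M(T)^*)$. We use three facts: $g$ is increasing, $g(\lambda)\le K\sqrt\lambda$ for a constant $K$, and each singular value is continuous in the operator norm.

First suppose that the $\psi_n$ are $d\times d$ matrices and vanish for $n>N$. An arbitrarily small perturbation makes $\psi_N$ invertible. The dimension is fixed, so $\Phi$ is a pointwise limit of concave functions.

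Next suppose that the $\psi_n$ are $d\times d$ and $\|\psi_n\|_2\le K'r^n$ for some $r<1$. Truncate the sequence at $N$. The blocks with $j+k<m$ form an operator of rank at most $dm$. The remaining blocks have Hilbert--Schmidt norm at most $K'r^m/\sqrt{1-r^2}$. This bounds the $(dm+1)$st singular value, uniformly in $N$. By dominated convergence, $\Phi$ is again a pointwise limit of concave functions.

In general, let $\Pi_d$ project onto the first $d$ coordinates, and replace $\psi_n$ by $r^n\Pi_d\psi_n\Pi_d$. This replaces $M(T)$ by $JM(T)J$, where $J=r^{a^*a}\otimes\Pi_d$ is a contraction. No singular value increases. As $r\uparrow1$ and $d\to\infty$, we have $JM(T)J\to M(T)$ in Hilbert--Schmidt norm. By Fatou's lemma, the corresponding traces converge to $\Phi(T)$ in $[0,\infty]$. Hence $\Phi$ is concave.

\section{Strict concavity}\label{app:strict}

Let $\rho=\kb\psi\psi$, and suppose that $\Tr\cE_T(\rho)^q$ is finite at $T=1/2$, hence for all $T$. If it is not strictly concave, it is affine on some interval $[T_0,T_1]$. For a function $f$, put
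\[
\mathcal J[f]=\Tr f\big(\cE_{(T_0+T_1)/2}(\rho)\big)-\tfrac12\Tr f\big(\cE_{T_0}(\rho)\big)-\tfrac12\Tr f\big(\cE_{T_1}(\rho)\big).
\]
The numbers $\mathcal J[g(s\,\cdot)]$ are finite, since $g(\lambda)/\lambda^q$ is bounded. They are nonnegative by Theorem \ref{thm:g}. By \eqref{eq:mixture}, they vanish for almost every $s$.

The identity $\lambda g'(\lambda)-g(\lambda)=-\log(1+\lambda)$ gives
\[
\frac{g(s_1\lambda)}{s_1}-\frac{g(s_2\lambda)}{s_2}=\int_{s_1}^{s_2}\frac{\log(1+s\lambda)}{s^2}\,ds .
\]
Since $\mathcal J[\log(1+s\,\cdot)]$ is continuous in $s$, it vanishes for all $s>0$. Its coefficient of $s^2$ yields $\mathcal J[\lambda^2]=0$.

In Proposition \ref{prop:purity}, the symmetry \eqref{eq:sym} forces $p_m=0$ for odd $m$. The purity is therefore strictly convex in $T$ unless $p_0=1$. Hence $p_0=1$, that is, $(a_1-a_2)(\psi\otimes\psi)=0$. In coordinates,
\[
\sqrt{j+1}\,\psi_{j+1}\psi_k=\sqrt{k+1}\,\psi_j\psi_{k+1}\qquad\text{for all }j,k .
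\]
Choosing $k$ with $\psi_k\ne0$ shows that $\psi$ is an eigenvector of the annihilation operator, so it is coherent. For every other $\psi$ with finite trace of order $q$, that trace is strictly concave in $T$, and so is its logarithm.

\end{document}
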